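\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Taut foliations from hexagon replacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a minimal genus Seifert surface of a knot $\kappa\subset S^3$ is an iterated Murasugi sum, and one summand is the special alternating surface of a simple, 2-connected, bipartite plane graph, with the other summands attached away from its bands. We show that $\kappa$ is persistently foliar, so that every non-trivial surgery on $\kappa$ has a co-oriented taut foliation. Delman and Roberts proved this for a plumbing when the graph is a cycle. The new step is the reversal of a hexagonal sector, which requires no parallel arcs. As an application, the L-space knot conjecture holds for every knot with a reduced homogeneous diagram that has crossings of both signs or satisfies the two-edge loop condition. This class contains all alternating knots.
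\end{abstract}

\maketitle

\section{Introduction}

A closed oriented 3-manifold is \emph{foliar} if it carries a co-oriented taut foliation. A foliar manifold is not an L-space \cite{OS,Bo,KR}, and the L-space conjecture \cite{BGW,J2} predicts the converse for irreducible rational homology spheres. This paper concerns that converse for surgeries on knots. Write $X_\kappa$ for the exterior of a knot $\kappa\subset S^3$.

\begin{definition}[\cite{DR1}]
A foliation of $X_\kappa$ \emph{strongly realizes} a slope if it meets $\partial X_\kappa$ transversely in the linear foliation of that slope. The knot $\kappa$ is \emph{persistently foliar} if every slope other than the meridian is strongly realized by a co-oriented taut foliation.
\end{definition}

Every non-trivial surgery on such a knot is foliar. Delman and Roberts proposed the following characterization.

\begin{con}[L-space knot conjecture \cite{DR2}]\label{conj}
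A knot in $S^3$ fails to be persistently foliar exactly when some non-trivial surgery on it is an L-space or is reducible.
\end{con}

They proved that $\kappa$ is persistently foliar if it has a minimal genus Seifert surface obtained by plumbing on an unknotted band with $2m\ge4$ half-twists \cite{DR2}. They also treated many composite knots \cite{DR1}, and they announced the conjecture for alternating and Montesinos knots (see \cite{DR2}). Santoro has given diagrammatic criteria \cite{Sa}, Lyu has treated $(1,1)$-knots \cite{Ly}, and Baldwin, Ni and Sivek have given a Floer-theoretic criterion for fibered knots \cite{BNS}. For a positive braid knot of genus $g$, Nie has shown that the surgeries of slope less than $2g-1$ are foliar \cite{N}.

A twisted band is the special alternating surface $F(\Gamma)$ of a cycle $\Gamma$ (Definition~\ref{special}). The double-diamond construction of \cite{DR2} uses two parallel arcs, which are supplied by a vertex of valence two. We give a construction that uses a vertex of valence three. Every simple bipartite plane graph has a vertex of valence at most three, so the restriction to cycles disappears.

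Call a summand of an iterated Murasugi sum \emph{exposed} if it has the form $F(\Gamma)$ and each of its bands has a co-core disjoint from the other summands.

\medskip
\noindent\textbf{Theorem \ref{main}.} \emph{Let $R$ be a minimal genus Seifert surface of $\kappa$, expressed as an iterated Murasugi sum. If two exposed summands have opposite signs, or if the graph of some exposed summand has no multiple edges, then $\kappa$ is persistently foliar.}
\medskip

The other summands are arbitrary. The theorem applies directly to Cromwell's homogeneous diagrams \cite{Cr}, which include alternating diagrams, positive diagrams and closed homogeneous braids. Adapting a term from \cite{FKP}, say that a diagram satisfies the \emph{two-edge loop condition} if the crossings joining any two given Seifert circles form a single twist region whose two strands run in the same direction.

\medskip
\noindent\textbf{Corollary \ref{homog}.} \emph{Suppose a non-trivial knot $\kappa$ has a reduced homogeneous diagram that has crossings of both signs or satisfies the two-edge loop condition. Then $\kappa$ is persistently foliar or a $(2,n)$-torus knot. In particular, Conjecture~\ref{conj} holds for $\kappa$.}
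\medskip

This contains the announced theorem on alternating knots (Corollary~\ref{alt}), and the proof does not use that theorem. We do not settle Conjecture~\ref{conj} for all homogeneous knots. What remains are knots whose diagram has a single sign and fails the two-edge loop condition in every block that is not fibered. Positive braid knots are of this kind.

The use of a boundary-parallel torus with two meridional cusps, and the reversal of a rectangular sector, are due to Delman and Roberts \cite{DR1,DR2}. We recast both so that one proof covers their constructions and ours.

Section~\ref{spines} reduces the problem to finding a suitable branched surface. Section~\ref{sutured} describes the sutured manifolds and decomposing disks that we use. Section~\ref{modify} proves the replacement theorem, and Section~\ref{apps} gives the applications.

\section{Spines and branched surfaces}\label{spines}

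We use the terminology of \cite{DR2} for standard spines, branched surfaces and sutured manifolds. Since we will change co-orientations one sector at a time, it is convenient to record them by labels.

\begin{definition}
Let $\Sigma$ be a standard spine with co-oriented sectors. Each sector has two sides, called \emph{walls}. Label a wall $+$ if the co-orientation points out of the complementary region that the wall faces, and $-$ otherwise. Along an edge of $\Sigma$ there are three wedges. A wedge is a \emph{cusp} if its two walls have different labels, and is \emph{smooth} otherwise.
\end{definition}

The number of cusps along an edge is one or three. If it is always one, then $\Sigma$ smooths to a co-oriented branched surface (see \cite{BP}). Along each edge we then call the two sectors that bound the cusp \emph{thin} and the third \emph{thick}. Each complementary region is a sutured manifold, in which $R_\pm$ is the union of the walls labeled $\pm$.

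A \emph{sink disk} is a disk sector that is thick along all of its edges. A \emph{trivial bubble} \cite{Li} is a certain kind of complementary region $D^2\times I$. We need only the fact that a region facing both walls of some sector is not a trivial bubble.

\begin{lemma}\label{relabel}
Let $W$ be a wall that is an embedded disk in the boundary of a complementary region. If the labels of the neighboring walls change exactly twice around $\partial W$, then the two choices of label for $W$ give isotopic sutures.
\end{lemma}

\begin{proof}
The disk $W$ meets the union of the other walls labeled $+$ in a single arc. Adding $W$ to that union changes it by an isotopy.
\end{proof}

The next statement combines Li's theorem on laminar branched surfaces \cite{Li} with Gabai's construction \cite{G1}, in the form given in \cite[Corollary 4.9]{DR2}.

\begin{theorem}\label{li}
Let $\mathcal B$ be a co-oriented branched surface in a closed oriented 3-manifold, with taut complementary regions and with a closed positive transversal through every sector. Suppose that $\mathcal B$ carries no closed surface and has no sink disk or trivial bubble. Then $\mathcal B$ fully carries a lamination, and this lamination extends to a co-oriented taut foliation.
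\end{theorem}

The passage from meridional cusps to boundary slopes is standard \cite{G3,DR1,DR2}. We include a proof in the form that we need.

\begin{prop}\label{cusps}
Let $\mathcal B$ be a co-oriented branched surface in the interior of $X_\kappa$. Suppose that
\begin{enumerate}
\item the complementary region $Y$ containing $\partial X_\kappa$ is a collar with two meridional sutures, and all other complementary regions are taut;
\item every sector meets a closed positive transversal; and
\item $\mathcal B$ has no sink disk or trivial bubble.
\end{enumerate}
Then $\kappa$ is persistently foliar.
\end{prop}

\begin{proof}
Closed surfaces in $S^3$ separate, so by (2) none is carried by $\mathcal B$. Longitudinal filling turns $Y$ into a product sutured solid torus. Theorem~\ref{li} therefore gives a taut foliation of the longitudinal filling that contains a lamination fully carried by $\mathcal B$. We may assume that the annulus $R_+(Y)$ lies in a leaf $\ell$ of this lamination. Its core $c$ is isotopic to the core of the filling, and the framing of $c$ given by $\ell$ is the meridian of $\kappa$. The leaf $\ell$ is not compact, and $c$ is not null-homologous in $X_\kappa$. Hence no component of $\ell$ cut along $c$ is compact.

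Split $\ell$ open to an unfoliated product $\ell\times I$ and remove a neighborhood of $c\times\{\frac12\}$. This recovers $X_\kappa$. The unfoliated part consists of a collar of $\partial X_\kappa$ together with products $E\times I$, where each $E$ is non-compact. The inner torus of the collar is a union of two horizontal and two vertical meridional annuli.

Given a non-meridional slope, foliate the collar by the product of the linear foliation of that slope with an interval. The leaves are transverse to the meridians, so they can be spun toward the two horizontal annuli compatibly with the co-orientation. This induces suspension foliations on the vertical annuli. These extend over each $E\times I$, because $\pi_1(E)$ has a free basis containing the boundary loops.

The closed transversals to the old leaves can be chosen to miss the collar, and each new leaf can be joined transversely to $\ell\times\partial I$ in both directions. So the resulting foliation is taut.
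\end{proof}

\section{Sutured manifold decompositions}\label{sutured}

We use three standard facts.
\begin{enumerate}
\item[(S1)] Decomposing along a product disk, or undoing such a decomposition, preserves tautness \cite{G1}.
\item[(S2)] Gluing $R_+$ of one taut sutured manifold to $R_-$ of another gives a taut sutured manifold \cite{G1}.
\item[(S3)] An irreducible balanced sutured manifold $M$ with $H^*(M,R_+;\mathbb Q)=0$ is taut. Indeed, its sutured Floer homology has non-zero Euler characteristic \cite{FJR}, and it would vanish if $M$ were not taut \cite{J1}.
\end{enumerate}

\begin{definition}
A \emph{layering} of $X_\kappa$ is a non-empty collection of disjoint, coherently oriented, minimal genus Seifert surfaces, called \emph{levels}. The taut sutured manifolds between them are the \emph{layers}. We call $R_+$ the \emph{top} of a layer and $R_-$ its \emph{bottom}.
\end{definition}

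Murasugi sum corresponds to stacking layers. For fiber surfaces this is the composition of monodromies \cite{G2}. The general case uses the dual surface, as in \cite{Sak}.

\begin{lemma}\label{stack}
Let a minimal genus Seifert surface $R$ be an iterated Murasugi sum of $R_1,\dots,R_k\subset R$. Let $M_j$ be the sutured manifold complementary to $R_j$, and put
$$A_j=M_j\cup\bigl(\overline{R\setminus R_j}\times I\bigr).$$
Then $X_\kappa$ has a layering whose layers are the $A_j$ in some cyclic order. Each top is glued to the next bottom by the identity of $R$, and the vertical arcs over a point of $\partial R$ form a meridian.
\end{lemma}

\begin{proof}
Let $R=R'\cup_PR''$ be a single Murasugi sum, with summing sphere $P\cup D$. Then $R\cup D$ is a branched surface in which $P$ and $D$ are thin. Each ball bounded by the sphere is a product from $P$ to $D$, relative to $\partial P$. Use this to identify $D$ with $P$. The two complementary regions of $R\cup D$ are then the sutured manifolds $M'$ and $M''$ complementary to $R'$ and $R''$.

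Splitting the branched surface along $R\setminus P$ gives disjoint copies of $R$ and $(R\setminus P)\cup D$. It attaches $\overline{R''\setminus P}\times I$ to $M'$ and $\overline{R'\setminus P}\times I$ to $M''$, along vertical rectangles in the sutures. This proves the case $k=2$. In general, layer $M'$ and $M''$ by induction and extend the levels horizontally over the attached products.
\end{proof}

In particular, an arc $a\subset R$ disjoint from $R_j$ determines a \emph{vertical} product disk $V_a=a\times I$ in $A_j$.

\begin{definition}\label{special}
Let $\Gamma$ be a connected bipartite plane graph in which every face is bounded by an embedded cycle. Thus $\Gamma$ is 2-connected, and multiple edges are allowed. The \emph{special alternating surface} $F(\Gamma)$ has a disk for each vertex and a half-twisted band for each edge, with all half-twists of the same \emph{sign}. We call the two classes of vertices \emph{black} and \emph{white}, and exchange these names when convenient.
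\end{definition}

Let $M$ be the sutured manifold complementary to $F(\Gamma)$. The regions of the other checkerboard surface give a disk $D_f\subset M$ for each face $f$. An arc in which a decomposing disk crosses a suture will be called a \emph{rung}. We recall the checkerboard decomposition \cite{Me} in these terms.
\begin{enumerate}
\item[(C1)] The disks $D_f$ cut $M$ into two balls. They cut the top of $M$ into its vertex disks, with the black ones on one ball and the white ones on the other. The same holds for the bottom, with the balls exchanged.
\item[(C2)] The disks of the two faces at an edge $e$ meet $F(\Gamma)$ in the co-core of $e$, from opposite sides. So $e$ is a \emph{top edge} of one of these faces, denoted $t(e)$, and a \emph{bottom edge} of the other. Top and bottom edges alternate around each face.
\item[(C3)] The ends of the co-cores divide $\partial F(\Gamma)$ into \emph{corners} $(v,f)$, one for each vertex $v$ of each face $f$. If an edge has vertices $v,v'$ and faces $f,f'$, then $(v,f)$ and $(v',f')$ are consecutive corners. The disk $D_f$ has one rung for each corner of $f$, and the rung and the corner together form a meridian.
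\item[(C4)] Along the oriented boundary of $F(\Gamma)$, either every rung has its top end at the initial point of its corner, or every rung has its top end at the terminal point. Which case occurs depends only on the sign of the half-twists, and reflection exchanges the two cases.
\end{enumerate}

We always co-orient $D_f$ so that it makes cusps with the black vertex disks and joins the white ones smoothly. By (C1) this holds on the top and the bottom at once. The following lemma is related to the description of sutured Floer homology by hypertrees in \cite{JKR}.

\begin{lemma}\label{faces}
Let $\mathcal F$ be a proper subset of the faces, consisting of one face, or of two faces with exactly one white vertex in common. Then the sutured manifold $M'$ obtained by decomposing $M$ along the disks $D_f$, $f\in\mathcal F$, is connected and taut.
\end{lemma}

\begin{proof}
Call the faces outside $\mathcal F$ \emph{remaining}. By (C1), $M'$ consists of two balls glued along the remaining faces, so it is a handlebody. It is balanced, since each face has as many top edges as bottom edges. Thus $\chi(M',R_+)=0$, and by (S3) it suffices to show that $H^1(M',R_+;\mathbb Q)=0$.

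Join the center of each $f\in\mathcal F$ to its white vertices. By hypothesis, these spokes and the white vertices of $\Gamma$ form a forest, so their complement in the sphere is connected. In that complement, each open edge of $\Gamma$ and each region between consecutive spokes is incident to a single black vertex. It follows that the incidence graph of black vertices and remaining faces is connected.

The surface $R_+$ meets one ball in the black vertex disks. It meets the other in the white vertex disks together with copies of the $D_f$, $f\in\mathcal F$. By the Mayer--Vietoris sequence, a class in $H^1(M',R_+;\mathbb Q)$ is given by a function $h$ on the vertices, modulo functions that are constant on each color. Writing $d(e)=h(v)-h(u)$ for an edge $e$ with black end $u$ and white end $v$, the conditions on $h$ are:
\begin{enumerate}
\item $h$ is constant on the white vertices of each face in $\mathcal F$;
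\item $d$ is constant on the top edges of each remaining face.
\end{enumerate}

Suppose $d$ attains its maximum at $e$, whose black end is $u$. Around any face, the sums of $d$ over the top edges and over the bottom edges agree. So if $t(e)$ is remaining, then $d$ is maximal on all of its edges by (2). If $t(e)\in\mathcal F$, then $d$ is maximal on its other edge at $u$ by (1). In either case $d$ is maximal on the next edge around $u$, and this is a top edge of the next face around $u$.

Repeating the argument, $d$ is maximal on every edge at $u$ and on every edge of every remaining face at $u$. By connectivity of the incidence graph, $d$ is constant. Hence $h$ is constant on each color.
\end{proof}

\section{Modifying layered decompositions}\label{modify}

\begin{notation}
Let $T$ be a boundary-parallel torus in $X_\kappa$, cutting off a collar $Y$. Take a layering of the other side of $T$. In each layer choose a non-empty family of disjoint co-oriented disks, each with at least two rungs, that gives a taut decomposition. The components of the decomposed layers are called \emph{pieces}. We require that on each level the arcs coming from the layers above and below are essential and pairwise disjoint. Each such arc has a thin side and a thick side in its level.

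Let $\Sigma$ be the union of $T$, the levels and the disks. It is a standard spine. Its edges in $T$ are the rungs and the \emph{segments} into which the arcs divide the boundaries of the levels. Its sectors in $T$ are rectangles, called \emph{tiles}.
\end{notation}

\begin{definition}
A \emph{circuit} is a meridian of $T$ made of one rung from each layer and one segment from each level. A segment is \emph{thick} if it lies on the thick side of the arcs at both of its ends.
\end{definition}

\begin{definition}\label{datum}
A \emph{replacement} consists of two disjoint circuits $\nu_1,\nu_2$ in one of the following configurations.
\begin{description}
\item[Empty] Every segment of $\nu_1\cup\nu_2$ is thick.
\item[Rectangle] Some level has a rectangular sector $\Delta$, bounded by an arc $a$ from above and an arc $\delta$ from below, and thin along both. One segment of $\Delta$ lies in $\nu_1$, and all other segments of $\nu_1\cup\nu_2$ are thick.
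\item[Hexagon] Some level has a hexagonal sector $\Delta$, bounded by an arc $a$ from above and arcs $\delta,\delta'$ from below, and thin along all three. The segment of $\Delta$ between $a$ and $\delta$ lies in $\nu_1$, and all other segments of $\nu_1\cup\nu_2$ are thick. The rung at the other end of $\delta$ lies in $\nu_2$.
\end{description}
\end{definition}

Reverse the co-orientation of $\Delta$, if it is present. Then wherever a circuit turns from a rung to a segment, the wedge inside the turn is smooth. Hence the disks and level sectors along each circuit all point to the same side of it, so each circuit is co-oriented in $T$. Call the circuits \emph{opposed} if both point into the same annulus of $T\setminus(\nu_1\cup\nu_2)$. This is automatic when they contain the rungs at the two ends of one arc, since an oriented longitude crosses these ends with opposite signs. Call a piece \emph{two-colored} if it faces tiles in both annuli.

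\begin{theorem}[Replacement]\label{replace}
Suppose that $\Sigma$ has a replacement such that
\begin{enumerate}
\item the circuits are opposed;
\item no chosen disk with two rungs, and no rectangular sector of a level, has one end in $\nu_1$ and the other in $\nu_2$;
\item every piece of the form $D^2\times I$ faces both walls of some chosen disk; and
\item every piece is two-colored, or adjoins a two-colored piece above and a two-colored piece below along level sectors other than $\Delta$.
\end{enumerate}
Then $\kappa$ is persistently foliar.
\end{theorem}

\begin{proof}
We co-orient the tiles and check the hypotheses of Proposition~\ref{cusps}. By the label of a tile we mean the label of its wall facing away from $Y$. Label $-$ the tiles in the annulus into which the circuits point, and label the others $+$.

\emph{Smoothing.} Along an edge of $\nu_1\cup\nu_2$, each tile has the same label as the adjoining wall of the disk or level. So the only cusp is the wedge in $Y$, and both tiles are thin. Along any other edge in $T$, the two tiles have equal labels. So the wedge in $Y$ is smooth, there is exactly one cusp, and the disk or level sector is thin. Along an arc of $\Delta$, the reversal makes the wedge between $\Delta$ and the disk smooth, so again there is exactly one cusp. The other edges are unchanged. Thus $\Sigma$ smooths to a co-oriented branched surface $\mathcal B$, and the sutures of $Y$ are $\nu_1$ and $\nu_2$.

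\emph{The pieces.} First label the tiles without reversing $\Delta$. A tile is bordered by walls labeled $+$ along its top, by walls labeled $-$ along its bottom, and by one wall along each rung. These labels change exactly twice, so labeling the tiles only moves the sutures of the pieces by an isotopy.

Now reverse $\Delta$, and suppose it is a hexagon. Its sides in order are $a,s_1,\delta,s_2,\delta',s_3$, where the $s_i$ are segments and $s_1\subset\nu_1$. The segment $s_2$ adjoins a rung of $\nu_2$ on the thin side of $\delta$, where the wall of the disk is labeled $-$. So both tiles along $s_2$ are labeled $-$. The neighbors of the two walls of $\Delta$ are therefore labeled as follows, where $*$ denotes either label.
$$
\begin{array}{c|cccccc}
 & a & s_1 & \delta & s_2 & \delta' & s_3\\ \hline
\text{wall facing the layer below} & + & - & - & - & - & *\\
\text{wall facing the layer above} & + & + & - & - & - & *
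\end{array}
$$
For a rectangle, delete the columns $s_2$ and $\delta'$. In every case each row, read cyclically, changes exactly twice. By Lemma~\ref{relabel}, the complementary regions of $\mathcal B$ other than $Y$ are isomorphic to the original pieces, so they are taut. By (3), none is a trivial bubble.

\emph{Sink disks.} A disk sector that is not a tile has at least two edges in $T$, and at most one in each circuit. By (2), it has an edge in $T$ outside the circuits, along which it is thin.

Next consider a tile. If its top and its bottom each contain a segment not belonging to $\Delta$, then it is bordered by walls of both labels. It then bounds a cusp and is not a sink. The top or bottom of a tile runs between two consecutive rungs of one layer, so the only possible exception is the tile whose top is $s_2$. That tile has a rung in $\nu_2$, along which it is thin.

\emph{Transversals.} Form the directed graph with a vertex for each complementary region and an edge for each co-oriented sector. Tiles labeled $+$ give edges into $Y$, and tiles labeled $-$ give edges out of $Y$. So every two-colored piece lies on a directed cycle through $Y$. By (4), the graph is strongly connected. Hence every sector meets a closed positive transversal.
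\end{proof}

\begin{remark}
The rectangle case is a version of the double-diamond replacement of \cite{DR2}, and the empty case is modeled on \cite{DR1}. In the hexagon case the position of $\nu_2$ is used twice: it determines the labels along $s_2$, and it prevents the tile below $s_2$ from being a sink.
\end{remark}

\section{Applications to Murasugi sums and homogeneous knots}\label{apps}

\begin{lemma}\label{graph}
Let $\Gamma$ be as in Definition~\ref{special}, with no multiple edges and no vertex of valence two. Then there are a trivalent vertex $u$ and an edge $uv$ whose two faces share no vertex of the color of $v$ other than $v$.
\end{lemma}

\begin{proof}
A simple bipartite plane graph with $m\ge3$ vertices has at most $2m-4$ edges. So $\Gamma$ has a trivalent vertex. Call a simple closed curve a \emph{pinch} if it passes through two distinct faces and meets $\Gamma$ in exactly two vertices, which have the same color. If there is no pinch, any edge at a trivalent vertex will do.

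Otherwise, choose a pinch $C$ and a disk $E$ bounded by it so that the number $n$ of interior vertices is least. The two vertices on $C$ are not adjacent, so $n\ge1$. The subgraph in $E$ has at most $2n$ edges, some of which end on $C$. So the interior valences sum to less than $4n$, and some interior vertex $u$ is trivalent. Choose an edge $uv$ whose faces are not the pair crossed by $C$. One of these faces lies in $E$.

Suppose the two faces share another vertex $x$ of the color of $v$. Then there is a pinch $C'\subset E$ through $v$, $x$ and these faces. By minimality, $v$ and $x$ lie on $C$, and no vertex lies between $C$ and $C'$. Then no edge lies between them either. So $C$ and $C'$ cross the same faces, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a minimal genus Seifert surface of $\kappa$, expressed as an iterated Murasugi sum. If two exposed summands have opposite signs, or if the graph of some exposed summand has no multiple edges, then $\kappa$ is persistently foliar.
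\end{theorem}

\begin{proof}
We use the layering of Lemma~\ref{stack} and apply Theorem~\ref{replace}. In an exposed summand, ``co-core'' will always mean one that misses the other summands.

\emph{Positioning the disks.} By (C3), a rung of a face disk can be made vertical over any point of its corner, dragging the two adjoining arcs along. It can be slid farther along $\partial F(\Gamma)$ provided that it passes no other rung. Unless stated otherwise, we put the rungs of $D_f$ over the ends of the co-cores of the bottom edges of $f$. These points lie in $\partial R$, so $D_f$ is properly embedded in the layer of its summand. Its bottom arcs are co-cores. Its top arcs are co-cores whose ends have been slid along the corners. We stop each slide just before it is complete, so that the top arcs miss the bottom arcs and each corner shrinks to a short segment.

Let $a$ be a bottom arc of $D_f$. It has a vertical disk $V_a$ in every other layer, which we co-orient to agree with $D_f$. Where two copies of $a$ meet a level from above and below, their thick sides are opposite. We push them slightly apart so that the strip between them is on the thick side of both.

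Each end of $a$ then gives a circuit. Its segment on the level above $D_f$ is a shrunken corner, and its other segments are ends of strips. If the corner is white, all of the segments are thick. If it is black, the corner lies on the thin side of both adjoining arcs, and the other segments are thick.

The decompositions of the layers used below are taut by Lemma~\ref{faces} and (S1).

\smallskip
\emph{Case 1: two exposed summands have opposite signs.} Choose a face disk in each, with bottom arcs $a$ and $a'$ respectively. Use these two disks, the disks $V_a$ in all layers but that of the first summand, and the disks $V_{a'}$ in all layers but that of the second. Let $\nu_1$ and $\nu_2$ be the circuits at the white ends of $a$ and $a'$. They form an empty replacement.

At the top end of the rung of a white corner, the wall labeled $+$ faces the corner. So the circuits are opposed by (C4). No arc runs from one circuit to the other, which gives (2). Each of $a$ and $a'$ has a dual circle in its own summand that misses the other arc. With Lemma~\ref{faces}, this shows that each layer is a single piece. That piece faces both walls of its disks and is two-colored, which gives (3) and (4).

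\smallskip
From now on, let $F(\Gamma)$ be an exposed summand with no multiple edges, so that every face has at least four sides. Let $A$ be its layer, and let $B$ be the union of the other layers, or a product layer if there are none. Let $L_0$ be the bottom of $A$ and $L_1$ its top. Call a corner of a face \emph{degenerate} if it is one end of a rectangle in $R$ between the top arc and the bottom arc at that corner.

\smallskip
\emph{Case 2: some face $f$ has a degenerate corner.} Name the colors so that this corner is black. Let $\Delta$ be the rectangle and $\delta$ its top arc. Extend all bottom arcs of $D_f$ vertically down through $B$, obtaining a disk $S$ in $A\cup_{L_0}B$. We use the single level $L_1$ and the single disk $S$.

To see that the decomposition is taut, cut $L_0$ along the bottom arcs and attach a parallel copy of the wall of $D_f$ labeled $-$. After its boundary is moved into the sutures, this surface divides the decomposed manifold in two. The upper part is $A$ decomposed along $D_f$. The lower part is $B$ decomposed along product disks, with $D_f\times I$ attached along product disks. So (S1) and (S2) apply.

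Let $\nu_1$ be the circuit at the degenerate corner and $\nu_2$ the circuit at the other end of $\delta$, where the corner is white. This is a rectangle replacement with opposed circuits. Condition (2) holds because $S$ has at least four rungs and $\nu_2$ contains no segment of $\Delta$. There is only one piece, so (3) and (4) hold.

\smallskip
\emph{Case 3: no corner is degenerate.} Then no two bottom arcs of a face are parallel in $R$. Indeed, the top arcs at the two ends of a bottom arc start on opposite sides of it. A rectangle between two bottom arcs would contain one of these top arcs, and this would give a degenerate corner.

If $\Gamma$ has a vertex of valence two, let $u$ be one and let $e_1=uv$ be an edge at $u$. Otherwise take $u$ and $e_1=uv$ from Lemma~\ref{graph}. Call $u$ black, and put $f=t(e_1)$. Let $e_0$ and $e'$ be the edges of $f$ adjacent to $e_1$ at $u$ and at $v$. They are distinct bottom edges of $f$. Let $a$ and $a'$ be their co-cores, and let $\delta$ be the top arc of $D_f$ that crosses $e_1$. Then $\delta$ runs from near an end $p$ of $a$ to near an end $q$ of $a'$. Let $p^*$ be the other end of $a$. We now find a second disk in $A$, with a top arc $\delta'$ that runs from near $q$ to near $p^*$.

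Suppose $u$ is trivalent, with third edge $e_2=uw$. Let $g$ be the face containing $e_1$ and $e_2$, and let $h$ be the face containing $e_2$ and $e_0$. Then $e_2$ is a top edge of $g$. We use $D_g$, and let $\delta'$ be its top arc across $e_2$. Lemma~\ref{faces} applies to $\{f,g\}$ by the choice of $e_1$. By (C3), the corners $(u,g)$ and $(v,f)$ are consecutive, and so are $(w,g)$, $(u,h)$ and the corner of $f$ that begins at $p^*$. We may therefore slide the rung of $(u,g)$ to a point near $q$, and the rung of $(w,g)$ to a point near $p^*$, without passing another rung.

Neither $e_0$ nor $e'$ is an edge of $g$, since $u$ and $v$ have valence at least three. So all top arcs remain disjoint from $a\cup a'$. The slides carry the vertex disk of $u$ to a hexagon $\Delta$ bounded by $a$, $\delta$ and $\delta'$. Its other three sides are short arcs near $p$, $q$ and $p^*$, so they lie in $\partial R$. It is thin along all three arcs because $u$ is black.

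Suppose instead that $u$ has valence two. Then $a$ and $\delta$ cobound a rectangle in $F(\Gamma)$, one end of which is an arc $\beta\subset\partial F(\Gamma)$ from near $q$ to $p^*$. Let $\delta'$ be $\beta$ pushed into this rectangle. It is essential in $R$, because the corner $(u,f)$ is not degenerate. It lies in a collar of $\partial F(\Gamma)$, so it has a vertical product disk in $A$ that misses $D_f$. Again $a$, $\delta$ and $\delta'$ bound a hexagon $\Delta$. We co-orient the product disk so that $\Delta$ is thin along $\delta'$.

In both situations, use the disks $V_a$ and $V_{a'}$ in $B$, and let $\nu_1$ and $\nu_2$ be the circuits at $p$ and $q$. The corner at $p$ is a segment of $\Delta\subset L_1$, and the corner at $q$ is white. So this is a hexagon replacement, and its circuits are opposed. We check the remaining conditions.

(2) The only chosen disk with a rung in each circuit is $D_f$, which has at least four rungs. The level sectors with a segment in $\nu_1$ are $\Delta$ and the strip along $a$ in $L_0$. Since $a\ne a'$, the other end of that strip is not in $\nu_2$.

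(3) One piece of $A$ faces both walls of $D_f$. There is at most one other piece of $A$. It is a product over a subsurface cut off by the essential arc $\delta'$, so it is not a ball. If a piece of $B$ is $D^2\times I$, its top is a disk component of $R\setminus(a\cup a')$. Since $a$ and $a'$ are essential and not parallel, this disk meets both sides of one of them.

(4) The piece that faces both walls of $D_f$ is two-colored. The two arcs of the cycle $\partial f$ between $a$ and $a'$ join the black side of each of these co-cores to the white side of the other. So each piece of $B$ faces walls of $V_a\cup V_{a'}$ with both labels. The tiles that adjoin these walls along the circuits lie in different annuli, so the piece is two-colored. The second piece of $A$, if there is one, adjoins pieces of $B$ above and below along sectors other than $\Delta$.
\end{proof}

Recall that the Seifert graph of a diagram has a vertex for each Seifert circle and a signed edge for each crossing. The diagram is \emph{homogeneous} if the sign is constant on each block of this graph, and \emph{reduced} if it has no nugatory crossing.

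\begin{cor}\label{homog}
Suppose a non-trivial knot $\kappa$ has a reduced homogeneous diagram that has crossings of both signs or satisfies the two-edge loop condition. Then $\kappa$ is persistently foliar or a $(2,n)$-torus knot. In particular, Conjecture~\ref{conj} holds for $\kappa$.
\end{cor}

\begin{proof}
The surface $R$ given by Seifert's algorithm has minimal genus. It is an iterated Murasugi sum, along Seifert disks, of the special alternating surfaces of the blocks \cite{Cr,G2}. These summands are exposed. If both signs occur, Theorem~\ref{main} applies.

Assume the two-edge loop condition, and suppose some block has more than two vertices. Let $\Gamma$ be obtained from this block by keeping one edge from each twist region. It is simple and 2-connected. The surface of the block is obtained from $F(\Gamma)$ by plumbing one Hopf band for each deleted edge, and each plumbing takes place within a twist region. An arc in a Seifert disk that encloses the feet of the bands of a twist region is a co-core of the corresponding band of $F(\Gamma)$. After the summing polygons in the Seifert disks are shrunk, it misses all other summands. So $F(\Gamma)$ is exposed, and Theorem~\ref{main} applies.

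If every block has two vertices, the two-edge loop condition makes $\kappa$ a connected sum of $(2,n)$-torus knots. A non-trivial connected sum of fibered knots is persistently foliar \cite{DR1}. Finally, torus knots have lens space surgeries, while persistently foliar knots have no non-trivial L-space or reducible surgery.
\end{proof}

The proof uses the two-edge loop condition in only one block with more than two vertices, and places no condition on the other blocks.

\begin{cor}[announced by Delman and Roberts; see \cite{DR2}]\label{alt}
Every non-trivial alternating knot other than a $(2,n)$-torus knot is persistently foliar.
\end{cor}

\begin{proof}
A composite knot is persistently foliar if some summand is, or if all summands are fibered \cite{DR1}. The prime summands of an alternating knot are alternating, so we may assume that the knot is prime. After flypes it has a reduced, prime, twist-reduced alternating diagram \cite{La}, and this diagram is homogeneous. If it has crossings of both signs, apply Corollary~\ref{homog}.

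Otherwise the Seifert disks are the regions of one checkerboard color, since in an alternating diagram the crossings on opposite sides of a Seifert circle have opposite signs. Two crossings that join the same two Seifert circles then lie on a simple closed curve that runs through the two disks and meets the diagram only at these crossings. Because the diagram is twist-reduced, this curve encloses a chain of bigons joining them. So the two-edge loop condition holds, and Corollary~\ref{homog} applies again.
\end{proof}

\end{document}
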